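\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cy}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\title{Uniform Estimates and Large-Time Behavior for the One-Dimensional Compressible Navier--Stokes System in Unbounded Domains with Temperature-Dependent Viscosity of Arbitrary Power Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous heat-conducting ideal gas on the line and on the half-line with an insulated wall. The viscosity and the heat conductivity are general functions of the temperature $\theta$ of size $(1+\theta)^b$, where $b\ge0$ is arbitrary. For $H^1$ data of any size we prove that the strong solution is global, that the specific volume and the temperature stay between two positive constants for all time, and that the solution converges to equilibrium. No parameter is assumed small. For the exact Chapman--Enskog law $\theta^b$ it follows that these conclusions can fail only if the temperature approaches absolute zero. The main tool is a multiscale identity for the stress along a particle path. It replaces the momentum identity behind Kazhikhov's formula and needs no pointwise bound on the density.
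\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, a one-dimensional ideal polytropic gas with viscosity and heat conduction obeys
\begin{align}
&v_t=u_x,\label{1.1}\\
&u_t+P_x=\Big(\frac{\mu(\theta)u_x}{v}\Big)_x,\qquad P=\frac{R\theta}{v},\label{1.2}\\
&\Big(c_v\theta+\frac{u^2}2\Big)_t+(Pu)_x=\Big(\frac{\ka(\theta)\theta_x}{v}+\frac{\mu(\theta)uu_x}{v}\Big)_x .\label{1.3}
\end{align}
Here $x\in\Omega\subset\rr$, $v>0$ is the specific volume, $u$ the velocity and $\theta>0$ the temperature. The constants $R$ and $c_v$ are positive. The viscosity $\mu$ and the heat conductivity $\ka$ are smooth positive functions on $(0,\infty)$.

We prescribe
\begin{equation}\label{1.4}
(v,u,\theta)(x,0)=(v_0,u_0,\theta_0)(x),\qquad x\in\Omega,
\end{equation}
and consider two problems:

1) the Cauchy problem,
\begin{equation}\label{1.5}
\Omega=\rr,\qquad \lim_{|x|\to\infty}(v,u,\theta)=(1,0,1);
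\end{equation}

2) the half-line with an insulated wall,
\begin{equation}\label{1.6}
\Omega=(0,\infty),\qquad u(0,t)=\theta_x(0,t)=0,\qquad \lim_{x\to\infty}(v,u,\theta)=(1,0,1).
\end{equation}
The data always satisfy
\begin{equation}\label{data}
v_0-1,\ u_0,\ \theta_0-1\in H^1(\Omega),\qquad \inf v_0>0,\qquad\inf\theta_0>0,
\end{equation}
with $u_0(0)=0$ in case \eqref{1.6}. A \emph{strong solution} on $[0,T]$ is a solution with $v,\theta>0$ and
\[
v-1,u,\theta-1\in C([0,T];H^1),\qquad u_t,\theta_t,u_{xx},\theta_{xx}\in L^2(0,T;L^2).
\]
The local theory is standard. It follows by linearization and contraction, and the form of $\mu$ and $\ka$ plays no role in it (cf.\ \cite{akm,wzg}).

\begin{lemma}\label{loc}
Under \eqref{data}, each problem has a unique strong solution on some interval $[0,T_0]$. The time $T_0$, and bounds on $[0,T_0]$ for $\|(v-1,u,\theta-1)\|_{H^1}$, $1/v$ and $1/\theta$, depend only on $\mu,\ka,R,c_v$ and on bounds for the same quantities at $t=0$.
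\end{lemma}

For constant $\mu$ and $\ka$, global existence with large data is due to Kazhikhov and Shelukhin \cite{ks} and, in unbounded domains, to Kazhikhov \cite{ka}. Jiang \cite{ji1,ji2} bounded $v$ from above and below uniformly in time. Li and Liang \cite{ll} did the same for $\theta$ and deduced convergence to equilibrium. Large solutions are also known for many laws in which $\mu$ depends on $v$ or $\ka$ depends on $\theta$; see \cite{da,kaw,jk,lx}.

In a real gas the viscosity depends on the temperature too. For inverse power potentials the Chapman--Enskog expansion \cite{cc} gives
\begin{equation}\label{CE}
\mu=\tilde\mu\,\theta^b,\qquad \ka=\tilde\ka\,\theta^b
\end{equation}
with $b>1/2$; Maxwell molecules have $b=1$. This dependence destroys the identity on which the classical bounds for $v$ rest, and it is a recognized obstacle \cite{jk,wz}. The published large-data theorems known to us all avoid it by means of a small parameter. Liu, Yang, Zhao and Zou \cite{lyzz} take the adiabatic exponent close to $1$. For $\mu\propto\theta^\alpha$, Wang and Zhao \cite{wz} (with an additional factor depending on $v$), Sun, Zhang and Zhao \cite{szz}, and most recently Wang and Zhang \cite{wzg} take $\alpha$ small in terms of the data. Li, Lu and Shang \cite{lls} allow vacuum on an interval, for $\ka\propto\theta^\beta$ with $\alpha>2$ and $\beta>2\alpha+4$, when the boundary temperature is large in terms of the data. A related thermoviscoelastic model, without the factor $1/v$, is studied in \cite{wi}.

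We show that no small parameter is needed if the coefficients stay positive at absolute zero. Assume that, for some $b\ge0$ and $C_*\ge1$ and all $\theta>0$,
\begin{equation}\label{H}
C_*^{-1}(1+\theta)^b\le\mu(\theta),\ka(\theta)\le C_*(1+\theta)^b,\qquad
(\theta+\sqrt\theta)\,|\mu'(\theta)|\le C_*\mu(\theta).
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H} and \eqref{data}. Then \eqref{1.1}--\eqref{1.4}, with \eqref{1.5} or \eqref{1.6}, has a unique global strong solution. There is a constant $C_0$, depending only on $\mu,\ka,R,c_v$, $\|(v_0-1,u_0,\theta_0-1)\|_{H^1}$, $\inf v_0$ and $\inf\theta_0$, such that
\begin{gather}
C_0^{-1}\le v(x,t),\,\theta(x,t)\le C_0\qquad\text{on }\overline\Omega\times[0,\infty),\label{t1}\\
\sup_{t\ge0}\|(v-1,u,\theta-1)\|_{H^1}+\int_0^\infty\big(\|v_x\|_{L^2}^2+\|(u_x,\theta_x)\|_{H^1}^2\big)dt\le C_0.\label{t2}
\end{gather}
For every $p\in(2,\infty]$,
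\begin{equation}\label{t3}
\lim_{t\to\infty}\big(\|(v-1,u,\theta-1)(t)\|_{L^p}+\|(v_x,u_x,\theta_x)(t)\|_{L^2}\big)=0 .
\end{equation}
\end{theorem}

The theorem has consequences for laws that vanish at $\theta=0$, such as \eqref{CE} or Sutherland's law $\mu,\ka\propto\theta^{3/2}/(\theta+\mathrm{const})$.

\begin{corollary}\label{cor}
Assume \eqref{data}, and assume \eqref{H} only for $\theta\ge1$.

{\rm(i)} Either the solution is global and satisfies \eqref{t1}--\eqref{t3} for some $C_0$, or the infimum of $\theta$ over its maximal interval of existence is $0$.

{\rm(ii)} For every $M\ge2$ there is $\ve>0$ such that the first alternative holds whenever $M^{-1}\le v_0,\theta_0\le M$, $|u_0|\le M$ and $\|(v_0-1,u_0,\theta_0-1)\|_{L^2}\le\ve$.

{\rm(iii)} For the law \eqref{CE} with $b>1/2$, the first alternative holds for the data $(v_0,\sqrt\Theta\,u_0,\Theta\theta_0)$, with $(1,0,\Theta)$ in place of $(1,0,1)$, once $\Theta$ is large enough.
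\end{corollary}

\begin{remark}
Condition \eqref{H} holds for multiples of $(\theta_c+\theta)^b$ with any $\theta_c>0$ and $b\ge0$, and of $1+\theta^b$ with $b\ge1/2$. It also holds for any law that is constant near $0$ and agrees with \eqref{CE} above an arbitrarily small temperature. Monotonicity is not required. For the problems \eqref{1.5} and \eqref{1.6}, Theorem \ref{main} contains the theorem of \cite{ll}. In contrast with \cite{lyzz,wz,szz,wzg}, both $b$ and the adiabatic exponent are arbitrary and unrelated to the data.
\end{remark}

\begin{remark}
We do not exclude the second alternative in Corollary \ref{cor}{\rm(i)} for general data. We also use that $\ka/\mu$ is bounded above and below, as it is in kinetic theory, and we do not treat the isothermal wall considered in \cite{ll}.
\end{remark}

Let us describe the proof. If $\sigma$ is the total stress, then $v_t=(\sigma/\mu)v+R\theta/\mu$. Bounds on $v$ therefore require control of $\int\sigma/\mu\,dt$ along each particle path. The stress is the time derivative of a primitive $\varphi$ of $u$, and for constant $\mu$ this settles the matter \cite{ks,ji1}. In general one faces the Stieltjes integral $\int\mu(\theta)^{-1}d\varphi$, and neither factor is known to have bounded variation.

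We average both factors over intervals of \emph{Eulerian} length $2^{-j}$ around the particle and telescope in $j$, in the spirit of Young's integral \cite{yo}. The temperature is averaged through the conserved mass, momentum and energy, as in Favre averaging, so its time derivative contains only fluxes. The potential $\varphi$ is averaged over a moving window on which the mean of $x$ is the label of the particle. This cancels the linear part of $\varphi$. The error at each scale is then an oscillation times an averaged flux, the mass of the interval drops out, and Hardy's inequality sums the errors (Lemma \ref{key}).

This identity is used twice. It first gives a local counterpart of the main estimate of \cite{ll}, before anything pointwise is known about $v$ (Lemma \ref{mom}). It then gives the bounds on $v$ (Lemma \ref{vol}). The upper bound on $\theta$ comes from a De Giorgi argument at the hottest point, combined with a velocity bound obtained by Kruzhkov's doubling of the space variable \cite{kr}.

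\section{Proof of Theorem \ref{main}}

Extending $v,\theta$ evenly and $u$ oddly turns a strong solution of \eqref{1.6} into one of \eqref{1.5}, and by uniqueness the Cauchy problem preserves this symmetry. So we take $\Omega=\rr$. Replacing $t,u,\mu,\ka$ by $\sqrt R\,t$, $u/\sqrt R$, $\mu/\sqrt R$, $\ka/R^{3/2}$, we take $R=1$; the heat capacity becomes $c=c_v/R$.

Let $(v,u,\theta)$ be a strong solution on $[0,T]$. Put
\begin{gather*}
h=\frac\theta\mu,\qquad \sigma=\frac\mu v(u_x-h),\qquad q=\frac{\ka\theta_x}{v},\\
E=c\theta+\frac{u^2}2,\qquad Z=1+E,\qquad Q=q+u\sigma .
\end{gather*}
With $U=(u,E)$ and $F=(\sigma,Q)$, the equations give
\begin{equation}\label{eqs}
U_t=F_x,\qquad c\theta_t=q_x+\sigma u_x,\qquad v_t=u_x=\frac\sigma\mu v+h .
\end{equation}
Let $y(x,t)$ be the Eulerian position, so that $y_x=v$ and $y_t=u$. We keep $(x,t)$ as independent variables and write $dy=v\,dx$ and $f_y=f_x/v$. The symbol $|B|$ means length in $x$. Set
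\[
\omega=\Big(\frac{\mu u_y^2}{\theta}+\frac{\ka\theta_y^2}{\theta^2}\Big)^{1/2},\qquad
n=\Big(\frac{Z\sigma^2+q^2}{\mu}\Big)^{1/2},\qquad D(t)=\int_\rr\omega^2dy,
\]
and let $\mathcal E_0$ be the initial value of
\[
\mathcal E(t)=\int_\rr\Big(\frac{u^2}2+v-\ln v-1+c(\theta-\ln\theta-1)\Big)dx .
\]
Constants $C$ never depend on $T$. Up to and including Lemma \ref{vol}, they depend only on $b,C_*,c$ and on upper bounds for $\mathcal E_0$ and $\|(v_0,1/v_0,u_0,\theta_0,1/\theta_0)\|_{L^\infty}$.

\begin{lemma}\label{ent}
We have $\mathcal E(t)+\int_0^tD\,ds=\mathcal E_0$. Let $\alpha_1\le1\le\alpha_2$ be the roots of $z-\ln z-1=\mathcal E_0/\min\{1,c\}$. On every interval $I$ with $|I|=1$,
\begin{equation}\label{unit}
\alpha_1\le\int_Iv\,dx,\ \int_I\theta\,dx\le\alpha_2,\qquad \int_IZ\,dx\le C .
\end{equation}
On every interval $B$ with $|B|\le C$,
\begin{equation}\label{oscu}
\osc_Bu\le\int_B\frac{|\sigma|}\mu\,dy+C .
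\end{equation}
If also $|B|\ge1$, then
\begin{equation}\label{sup}
\begin{aligned}
\max_B\big(|\ln\theta|+(1+\theta)^{b/2}\big)&\le C+CD^{1/2},\\
\max_B\big((1+\theta)^{2+b}+u^2\big)&\le C+C\int_Bn^2dy .
\end{aligned}
\end{equation}
\end{lemma}

{\it Proof.} Multiply the equations for $v,u,\theta$ by $1-1/v$, $u$, $1-1/\theta$ and integrate. This gives the identity, and Jensen's inequality gives \eqref{unit}. Estimate \eqref{oscu} follows from \eqref{eqs} and $h\le C\theta$. If $|B|\ge1$, then $B$ contains a point where $\alpha_1\le\theta\le\alpha_2$ and a point where $|u|\le C$. Hence \eqref{sup} follows from \eqref{oscu} and
\[
|(\ln\theta)_y|+|((1+\theta)^{b/2})_y|\le C\omega,\qquad
|((1+\theta)^{1+b/2})_y|+|\sigma|/\mu\le Cn .\qquad\Box
\]

The next bound uses no information on $v$.

\begin{lemma}\label{kru}
If $H=1+\sup_{\rr\times[0,T]}h$, then $|u|\le CH^{1/3}$ on $\rr\times[0,T]$. In particular $|u|\le C$ when $b\ge1$.
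\end{lemma}

{\it Proof.} Let $\varphi_x=u$ and $\varphi_t=\sigma$. Then $\varphi_t=(\mu/v)(\varphi_{xx}-h)$. The coefficients are H\"older continuous, so $\varphi_t$ and $\varphi_{xx}=u_x$ are continuous for $t>0$ by Schauder theory \cite{lsu}. On the set $|x-x'|\le H^{-2/3}$ consider
\[
W(x,x',t)=\varphi(x,t)-\varphi(x',t)-(C_1+1)H^{1/3}|x-x'|+\frac H2|x-x'|^2,
\]
where $C_1=\|u_0\|_{L^\infty}+(2\mathcal E_0)^{1/2}$. We have $W\le0$ when $t=0$, when $x=x'$, and when $|x|$ is large. We also have $W\le0$ when $|x-x'|=H^{-2/3}$, because then $|\varphi(x,t)-\varphi(x',t)|\le H^{-1/3}\|u\|_{L^2}$.

At a positive maximum we would therefore have $W_t\ge0$, $W_{xx}\le0$ and $W_{x'x'}\le0$. The last two inequalities say $u_x(x,t)\le-H$ and $u_x(x',t)\ge H$. Thus $\sigma(x,t)<0<\sigma(x',t)$, which contradicts $W_t\ge0$. So $W\le0$, and we let $x'\to x$ from either side.\hfill$\Box$

\medskip
We now define the averages. Fix a particle $x_0$. Put $r_j=2^{1-j}\alpha_2$ for $j\ge0$, and
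\[
B_j(t)=\{x:|y(x,t)-y(x_0,t)|\le r_j\},\qquad \av f_j=\frac1{r_j}\int_{B_j}|f|\,dy .
\]
By \eqref{unit}, $B_0\subset[x_0-L,x_0+L]$ with $L\le C$. Since
\[
r_j^{1/2}\av f_j\le\sum_{i\ge j}2^{(j-i)/2}\|f\|_{L^2(B_i\setminus B_{i+1},dy)},
\]
Young's inequality for convolutions gives the Hardy inequality
\begin{equation}\label{hardy}
\sum_{j\ge0}r_j\av f_j^2\le C\int_{B_0}f^2dy .
\end{equation}

Let $\eta$ be the square of a smooth even function that is nonincreasing on $[0,\infty)$, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then $|\eta'|\le C\eta^{1/2}$. Set $\eta_j=\eta((y(x,t)-y(x_0,t))/r_j)$ and
\begin{gather*}
M_j=\int\eta_j\,dx,\qquad \bar U_j=(\bar u_j,\bar E_j)=\frac1{M_j}\int\eta_jU\,dx,\\
c\bar\theta_j=\bar E_j-\frac{\bar u_j^2}2=\frac1{M_j}\int\eta_j\Big(c\theta+\frac{(u-\bar u_j)^2}2\Big)dx .
\end{gather*}
We describe states by $\xi=(u,\sqrt\theta)$ and $\xi_j=(\bar u_j,\vt_j)$, where $\vt_j=\bar\theta_j^{1/2}$.

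Let $J_j(t)$ be the interval determined by
\begin{equation}\label{window}
\int_{J_j}dy=r_{j+1},\qquad\int_{J_j}(x-x_0)\,dy=0 .
\end{equation}
To see that it is well defined, let $X(\cdot,t)$ be the inverse of $y(\cdot,t)$. The integral $\int_Y^{Y+r_{j+1}}(X-x_0)dy$ increases strictly in $Y$ from $-\infty$ to $\infty$. Since $X_t=-u/v$, the implicit function theorem shows that the Eulerian endpoints of $J_j$ move with velocity $V_j=|J_j|^{-1}\int_{J_j}u\,dx$.

Clearly $x_0\in J_j$, so $\eta_j=1$ on $J_j\cup J_{j+1}$. By \eqref{unit}, $M_0\ge|J_0|\ge1$, and hence $\bar E_0\le C$ and $\bar\theta_0\ge C^{-1}$. Define
\begin{gather*}
\Phi_j=\frac1{r_{j+1}}\int_{J_j}\Big(\int_{x_0}^xU\,dx'\Big)dy,\\
F_j=\frac1{r_{j+1}}\Big(\int_{J_j}F\,dy-\int_{J_j}(u-V_j)U\,dx\Big).
\end{gather*}
At fixed $y$, the time derivative of $\int_{x_0}^{X(y,t)}U\,dx'$ is $F-F(x_0,t)-uU/v$. The moving endpoints contribute $V_j\int_{J_j}U\,dx$. Therefore
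\begin{equation}\label{Phi}
\Phi_j'(t)=F_j(t)-F(x_0,t).
\end{equation}

Superscripts will denote components. Finally, put $\beta=\min\{b,\frac12\}$ and
\begin{gather*}
e_j=r_j\av\omega_j,\qquad o_j=\min\Big\{1,\int_{B_j}\Big(\frac{|u_y|}{\sqrt\theta}+\frac{|\theta_y|}\theta\Big)dy\Big\},\qquad \tau_j=\av\sigma_j+\frac{o_j}{r_j},\\
Z_j=1+\max\{\bar E_j,\bar E_{j+1}\},\qquad K_j=\min\{Z_j^{1/2},\|Z\|_{L^2(B_0,dx)}\},\\
Z_*(x_0,t)=\sup_jZ_j,\qquad N(x_0,t)=\int_{B_0}n^2dy .
\end{gather*}

\begin{lemma}\label{ave}
For all $j\ge0$, almost all $t$ and any function $f$,
\begin{gather}
o_j\le Ce_j,\qquad o_j\av f_j\le Ce_j\av{f/\sqrt\mu}_j,\label{a1}\\
Z_j^{1/2-\beta}o_j\av\sigma_j\le Ce_j\av n_j,\label{a2}\\
\max_{B_j}|\xi-\xi_j|+|\xi_{j+1}-\xi_j|\le Co_j\vt_j\qquad\text{if }o_j<1,\label{a3}\\
|\Phi_i^1|+(1+\bar E_j)^{-1/2}|\Phi_i^2|\le Co_jM_j\vt_j\qquad(i=j,j+1),\label{a4}\\
M_{j+1}|\xi_{j+1}-\xi_j|\le C(M_j\vt_j-M_{j+1}\vt_{j+1}),\label{a5}
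\end{gather}
and
\begin{equation}\label{a6}
\begin{gathered}
|F_{j+1}^1|+M_j|\bar u_j'|\le C\tau_j,\qquad |F_{j+1}^2|\le C\av Q_j+CK_j\tau_j,\\
M_j|\bar\theta_j'|\le C\av{Q-\bar u_j\sigma}_j+CK_j\tau_j .
\end{gathered}
\end{equation}
\end{lemma}

{\it Proof. Step 1: \eqref{a1} and \eqref{a2}.} Let $\Lambda=\max_{B_j}(1+\theta)$. We claim that $o_j\le C\Lambda^{-b/2}e_j$, which implies \eqref{a1}. If $1+\theta\ge\Lambda/2$ on $B_j$, this is immediate from \eqref{H}. Otherwise
\[
\Lambda^{b/2}\le C\int_{\Lambda/2}^\Lambda s^{b/2-1}ds\le C\int_{B_j}(1+\theta)^{b/2-1}|\theta_y|\,dy\le Ce_j ,
\]
and the claim follows from $o_j\le1$.

Estimate \eqref{a2} follows from \eqref{a1} if $b\ge\frac12$, if $Z_j$ is bounded by a fixed constant, or if $Z\ge Z_j/4$ on $B_j$. In the remaining case $Z$ takes on $B_j$ all values between $Z_j/4$ and $Z_j$. Since $|Z_y|\le Cn+|u|h/v$,
\[
\tfrac34Z_j\le\int_{B_j\cap\{Z<Z_j\}}|Z_y|\,dy\le Cr_j\av n_j+CZ_j^{1/2}.
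\]
As $Z_j$ is large, this gives $Z_j\le Cr_j\av n_j$. Using $|\sigma|\le(\mu\theta)^{1/2}\omega+\theta/v$, we obtain
\[
Z_j^{1/2-b}o_j\av{\sigma1_{\{Z<Z_j\}}}_j\le\frac{CZ_j^{1/2-b}}{r_j}\big(Z_j^{(1+b)/2}e_j+o_j\big)\le\frac{CZ_je_j}{r_j}\le Ce_j\av n_j .
\]
The part $\sigma1_{\{Z\ge Z_j\}}$ is again covered by \eqref{a1}.

{\it Step 2: \eqref{a3} and \eqref{a4}.} Let $o_j<1$ and $\underline\theta=\min_{B_j}\theta$. Then $\osc_{B_j}\ln\theta\le o_j$ and
\begin{equation}\label{pure}
\osc_{B_j}u\le Co_j\underline\theta^{1/2}.
\end{equation}
Hence $\theta|_{B_j}$, $\bar\theta_j$ and $\bar\theta_{j+1}$ all lie between $\underline\theta$ and $(1+Co_j)\underline\theta$. This proves \eqref{a3}.

By \eqref{window}, $\Phi_i$ does not change when $U$ is replaced by $U-\bar U_j$. So
\[
|\Phi_i^1|\le\int\eta_j|u-\bar u_j|\,dx,\qquad|\Phi_i^2|\le\int\eta_j|E-\bar E_j|\,dx .
\]
If $o_j<1$, then \eqref{a4} follows from \eqref{a3}. If $o_j=1$, it follows from the definition of $\bar\theta_j$, the Cauchy--Schwarz inequality and
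\[
E-\bar E_j=\bar u_j(u-\bar u_j)+c\theta+\tfrac12(u-\bar u_j)^2-c\bar\theta_j .
\]

{\it Step 3: \eqref{a5}.} Let $a_j=M_j\vt_j$ and
\[
W_j=cM_j\bar\theta_j=\min_{w\in\rr}\int\eta_j\big(c\theta+\tfrac12(u-w)^2\big)dx .
\]
Since $\eta_{j+1}\le\eta_j$, both $\Delta M=M_j-M_{j+1}$ and $\Delta W=W_j-W_{j+1}$ are nonnegative, and $\int(\eta_j-\eta_{j+1})(u-\bar u_j)^2dx\le2\Delta W$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
M_{j+1}|\bar u_{j+1}-\bar u_j|&=\Big|\int(\eta_j-\eta_{j+1})(u-\bar u_j)dx\Big|\le(2\Delta M\Delta W)^{1/2}\\
&\le(2M_jW_j)^{1/2}-(2M_{j+1}W_{j+1})^{1/2}=\sqrt{2c}\,(a_j-a_{j+1}).
\end{align*}
Moreover $M_{j+1}|\vt_j-\vt_{j+1}|\le a_j-a_{j+1}$. If $\vt_j\ge\vt_{j+1}$, this follows from $M_j\ge M_{j+1}$. Otherwise it follows from $a_j\ge a_{j+1}\vt_{j+1}/\vt_j$, which is the inequality $W_j\ge W_{j+1}$.

{\it Step 4: \eqref{a6}.} Let $z=\min_{B_j}Z$. Then $1\le z\le Z_j$ and $z|B_j|\le C$. By \eqref{pure} when $o_j<1$, and by \eqref{oscu} when $o_j=1$,
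\begin{equation}\label{tr1}
r_j^{-1}\osc_{B_j}u\le Cz^{1/2}\tau_j .
\end{equation}
The Cauchy--Schwarz inequality and $W_j\le M_j\bar E_j\le C$ give
\begin{equation}\label{tr2}
\begin{aligned}
z^{1/2}\int\eta_j^{1/2}|u-\bar u_j|\,dx&\le(2z|B_j|W_j)^{1/2}\le C,\\
z^{1/2}\int\eta_j^{1/2}(E+\bar E_j)\,dx&\le z^{1/2}\int_{B_j}E\,dx+CM_j^{1/2}\bar E_j\le CK_j .
\end{aligned}
\end{equation}
In $F_{j+1}^1$ we may replace $(u-V_{j+1})u$ by $(u-V_{j+1})(u-\bar u_j)$. Since $|u-V_{j+1}|\le\osc_{B_j}u$ on $J_{j+1}$, the bounds on $F_{j+1}$ follow. Next, \eqref{eqs} gives
\[
M_j\bar U_j'=\int(\eta_j)_t(U-\bar U_j)\,dx-\int(\eta_j)_yF\,dy,
\]
where $|(\eta_j)_t|\le Cr_j^{-1}\eta_j^{1/2}\osc_{B_j}u$ and $|(\eta_j)_y|\le Cr_j^{-1}1_{B_j}$. We also have $c\bar\theta_j'=\bar E_j'-\bar u_j\bar u_j'$ and $|E-\bar E_j-\bar u_j(u-\bar u_j)|\le C(E+\bar E_j)$. The remaining bounds now follow from \eqref{tr1} and \eqref{tr2}.\hfill$\Box$

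\medskip
The next lemma is the core of the proof. In it, $S$ and $\mathcal R$ are functions of $(x_0,t)$, and $S$ is absolutely continuous in $t$.

\begin{lemma}\label{key}
{\rm(i)} Let $G=(G^1,G^2)$ be a $C^1$ function of $\xi\in\rr\times(0,\infty)$ with
\begin{equation}\label{G}
|G^1|+Z^{1/2}|\nabla G^1|\le CZ^{2-\beta},\qquad|G^2|+Z^{1/2}|\nabla G^2|\le CZ^{3/2-\beta}.
\end{equation}
Then $(G(\xi)\cdot F)(x_0,t)=S_t+\mathcal R$, where
\[
|S|\le CZ_*^{8/5},\qquad|\mathcal R|\le C\big(1+N^{1/2}+Z_*^{3/2}(DN)^{1/2}+Z_*^2D\big).
\]

{\rm(ii)} Suppose that $\int_{B_0}Z^2dx\le C$ on $[0,T]$. Then $(\sigma/\mu)(x_0,t)=-\Pi+S_t+\mathcal R$, where, for every $\ve>0$,
\[
C^{-1}\le\Pi\le C,\qquad|S|\le C,\qquad|\mathcal R|\le\ve(1+N)+C(\ve)D .
\]
\end{lemma}

{\it Proof. Step 1: the identity.} In case (ii) take $G=(1/\mu,0)$. Put $G_j=G(\xi_j)$. By \eqref{Phi},
\[
G_{j+1}\cdot F_{j+1}-G_j\cdot F_j=\big(G_j\cdot(\Phi_{j+1}-\Phi_j)\big)'+R_j,
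\]
where
\[
R_j=(G_{j+1}-G_j)\cdot F_{j+1}-G_j'\cdot(\Phi_{j+1}-\Phi_j).
\]
For the given strong solution, as $j\to\infty$, we have $\Phi_j=O(r_j)$ and $\xi_j\to\xi(x_0,\cdot)$ uniformly on $[0,T]$, and $F_j\to F(x_0,\cdot)$ in $L^1(0,T)$. The estimates below show that $\sum|R_j|\in L^1(0,T)$. Summation gives
\begin{equation}\label{id}
(G(\xi)\cdot F)(x_0,t)=G_0\cdot F_0+S_t+\sum_{j\ge0}R_j ,
\end{equation}
with
\[
S=\sum_{j\ge0}G_j\cdot(\Phi_{j+1}-\Phi_j)=-G_0\cdot\Phi_0-\sum_{j\ge0}(G_{j+1}-G_j)\cdot\Phi_{j+1}.
\]
In both cases $|G_0\cdot\Phi_0|\le C$. We also record that, by \eqref{hardy},
\begin{equation}\label{sums}
\sum_je_j\av n_j\le C(DN)^{1/2},\qquad\sum_j\frac{e_j^2}{r_j}\le CD,\qquad\sum_jr_j\av n_j^2\le CN .
\end{equation}

{\it Step 2: proof of {\rm(i)}.} On the segment from $\xi_j$ to $\xi_{j+1}$ we have $Z\le Z_j$ by convexity. Also $|\xi_{j+1}-\xi_j|\le Co_jZ_j^{1/2}$, by \eqref{a3} if $o_j<1$ and trivially otherwise. From \eqref{a6},
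\[
Z_j^{1/2}|F_{j+1}^1|+|F_{j+1}^2|+M_j\vt_j|\xi_j'|\le C\big(Z_j^{1/2}\tau_j+\av Q_j\big).
\]
We use \eqref{G} and \eqref{a4}, and then \eqref{a1}, \eqref{a2} and $|Q|\le C\sqrt\mu\,n$, to get
\[
|R_j|\le Co_jZ_j^{3/2-\beta}\big(Z_j^{1/2}\tau_j+\av Q_j\big)\le CZ_*^{3/2}e_j\av n_j+CZ_*^2\frac{e_j^2}{r_j}.
\]
By \eqref{oscu} and \eqref{sup},
\[
|G_0\cdot F_0|\le C(1+\av\sigma_0+\av Q_0)\le C+C(1+D^{1/2})N^{1/2}.
\]
With \eqref{sums}, this proves the bound on $\mathcal R=G_0\cdot F_0+\sum R_j$.

Next, \eqref{G} and \eqref{a4} give $|S|\le C+C\sum_jZ_j^2s_j$, where $s_j=M_{j+1}|\xi_{j+1}-\xi_j|$. By \eqref{a5},
\begin{equation}\label{tail}
\sum_{j\ge i}s_j\le CM_i\vt_i\le CM_i^{1/2}.
\end{equation}
Let $\lambda=Z_*^{4/5}$, and let $i$ be the first index with $Z_i>\lambda$. Since $M_{i+1}Z_i\le C$,
\[
\sum_{j\ge i}s_j\le CM_{i+1}Z_i^{1/2}+CM_{i+1}^{1/2}\le C\lambda^{-1/2}.
\]
Hence $|S|\le C\lambda^2+C\lambda^{-1/2}Z_*^2\le CZ_*^{8/5}$.

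{\it Step 3: proof of {\rm(ii)}.} By \eqref{H}, $g(\vt)=1/\mu(\vt^2)$ satisfies $|g|+(1+\vt)|g'|\le C$. Consequently
\[
|g(\vt_{j+1})-g(\vt_j)|\le C\frac{|\vt_{j+1}-\vt_j|}{\max\{\vt_j,\vt_{j+1}\}}\le Co_j,\qquad
\vt_j\Big|\frac d{dt}g(\vt_j)\Big|\le C|\bar\theta_j'| .
\]
By \eqref{a4} and \eqref{tail}, $|S|\le C+C\sum s_j\le C$. Now $K_j\le C$ and $Q-\bar u_j\sigma=q+(u-\bar u_j)\sigma$. So \eqref{a4}, \eqref{a6} and \eqref{a1} give
\[
|R_j|\le Ce_j\av n_j+C\frac{e_j^2}{r_j}+Co_j\av\sigma_j\osc_{B_j}u .
\]
If $b\ge1$, the last term is at most $Ce_j\av n_j$ by Lemma \ref{kru}. If $b<1$, then $|\sigma|\le Cn$. For any $\lambda\ge1$ we have $|u_y|\le C\lambda^{1/2}\omega$ where $\theta\le\lambda$, and $|u_y|\le C\lambda^{-1/2}n+h/v$ where $\theta>\lambda$. Thus
\[
o_j\av\sigma_j\osc_{B_j}u\le C\lambda^{1/2}e_j\av n_j+C\lambda^{-1/2}r_j\av n_j^2 .
\]
In either case \eqref{sums} yields $\sum|R_j|\le\ve N+C(\ve)D$.

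Finally,
\begin{gather*}
G_0\cdot F_0=-\Pi+\frac{g(\vt_0)}{r_1}\int_{J_0}\mu u_y\,dy,\\
\Pi=\frac{g(\vt_0)}{r_1}\int_{J_0}\big(\theta+(u-V_0)^2\big)dx .
\end{gather*}
Here $C^{-1}\le\Pi\le C$ by \eqref{unit}. Since $|\mu u_y|\le(\mu\theta)^{1/2}\omega$, \eqref{sup} bounds the other term by $C(1+N)^{1/2}D^{1/2}$, and we include it in $\mathcal R$.\hfill$\Box$

\medskip
The polynomial multipliers in the next proof are of the kind used in \cite{ks,ll}. There the pressure terms are estimated with bounds on $v$. We use Lemma \ref{key}(i) instead.

\begin{lemma}\label{mom}
For all $x_0$ and $0\le s\le t\le T$,
\begin{equation}\label{m0}
\int_{B_0(t)}Z^2dx\le C,\qquad\int_s^tN(x_0,t')\,dt'\le C(1+t-s).
\end{equation}
\end{lemma}

{\it Proof.} Let $\Psi(u,E)=1+\frac12E^2+Eu^2+K(u^4+u^2)$, with a constant $K$ to be chosen. It is comparable to $Z^2$. By \eqref{eqs},
\[
\Psi_t=(\Psi_u\sigma+\Psi_EQ)_x-\sigma(\Psi_u)_x-Q(\Psi_E)_x .
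\]
Put $A=2E+2u^2+K(12u^2+2)$. Inserting $\theta_x=vq/\ka$ and $u_x=v\sigma/\mu+h$, we find
\begin{align*}
\sigma(\Psi_u)_x+Q(\Psi_E)_x&=c\theta_x(2u\sigma+Q)+u_x(A\sigma+3uQ)\\
&=v\Big\{\frac c\ka(q^2+3u\sigma q)+\frac{(A+3u^2)\sigma^2+3u\sigma q}\mu\Big\}\\
&\quad+h(A\sigma+3uQ).
\end{align*}
Since $\ka$ and $\mu$ are comparable, we can fix $K$ so that the expression in braces is at least $C^{-1}n^2$.

Fix $x_*$ and put
\[
\chi=e^{-|x-x_*|},\qquad\mathcal M=\int\chi Z^2dx,\qquad\mathcal N=\int\chi n^2dy .
\]
Then
\[
\frac d{dt}\int\chi\Psi\,dx+C^{-1}\mathcal N\le-\int\chi\,G\cdot F\,dx,\qquad
G=h(A,3u)+\frac{\chi'}\chi(\Psi_u,\Psi_E).
\]
Here $\chi'/\chi=\pm1$. By \eqref{H}, $h\le CZ^{1-\beta}$ and $|\partial h/\partial\sqrt\theta|\le C\sqrt\theta/\mu\le CZ^{1/2-\beta}$. So $G$ satisfies \eqref{G}. We apply Lemma \ref{key}(i) at each point and obtain
\begin{equation}\label{m1}
\frac d{dt}\int\chi(\Psi+S)\,dx+C^{-1}\mathcal N\le\int\chi|\mathcal R|\,dx .
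\end{equation}

Let $I_k=[k,k+1]$ and $I_k^+=[k-L,k+1+L]$ for $k\in\mathbb Z$. The superlevel sets of $\eta_j$ are intervals containing $x_0$. Hence on $I_k$ the function $Z_*$ is bounded by the uncentered maximal function of $Z1_{I_k^+}$. The Hardy--Littlewood theorem and \eqref{unit} give
\begin{gather*}
\int_{I_k}Z_*^2dx\le C\int_{I_k^+}Z^2dx,\\
\int_{I_k}Z_*^{3/2}dx\le C\int_{I_k^+}Z^{3/2}dx\le C\Big(\int_{I_k^+}Z^2dx\Big)^{1/2}.
\end{gather*}
Also $N\le\int_{I_k^+}n^2dy$ on $I_k$, and $\chi$ is comparable to $\chi(k)$ on $I_k^+$. Summing over $k$ with H\"older's inequality, we get
\begin{gather*}
\int\chi|S|\,dx\le C\mathcal M^{4/5},\\
\int\chi|\mathcal R|\,dx\le C\big(1+\mathcal N^{1/2}+(\mathcal MD\mathcal N)^{1/2}+\mathcal MD\big).
\end{gather*}
Thus $Y=\int\chi(\Psi+S)dx+C$ is comparable to $\mathcal M$ if $C$ is large. By \eqref{unit} and \eqref{sup},
\[
\int_{I_k}Z^2dx\le C\max_{I_k}Z\le C+C\int_{I_k}n^2dy,
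\]
so $Y\le C+C\mathcal N$. Now \eqref{m1} becomes
\[
Y'+C^{-1}(Y+\mathcal N)\le C+CDY .
\]
Since $Y(0)\le C$ and $\int_0^TD\,dt\le\mathcal E_0$, Gronwall's inequality gives $Y\le C$. Integration over $(s,t)$ then gives $\int_s^t\mathcal N\,dt'\le C(1+t-s)$. Taking $x_*=x_0$ proves \eqref{m0}.\hfill$\Box$

\medskip
We can now bound $v$ through the damping mechanism found by Jiang \cite{ji1,ji2}.

\begin{lemma}\label{vol}
We have $C^{-1}\le v\le C$ and $\theta\ge C^{-1}$ on $\rr\times[0,T]$. Moreover,
\begin{equation}\label{cool}
\inf\theta(\cdot,t)\ge e^{-C(t-s)}\inf\theta(\cdot,s)\qquad(0\le s\le t\le T).
\end{equation}
\end{lemma}

{\it Proof.} Let $I(s,t)=\int_s^t(\sigma/\mu)(x_0,t')\,dt'$. Lemma \ref{mom} and Lemma \ref{key}(ii) with a small $\ve$ give
\[
-C(1+t-s)\le I(s,t)\le C-C^{-1}(t-s).
\]
By \eqref{eqs},
\begin{equation}\label{rep}
v(x_0,t)=v_0(x_0)e^{I(0,t)}+\int_0^th(x_0,s)e^{I(s,t)}ds .
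\end{equation}
By \eqref{sup}, $h\le C(1+N)$. So \eqref{m0} yields $v\le C$.

Let $T_1=\mathcal E_0+1$. For $t\le T_1$ the first term of \eqref{rep} is at least $C^{-1}$. For $t>T_1$ the set of $s\in[t-T_1,t]$ with $D(s)\le1$ has measure at least $1$. At these times $|\ln\theta|\le C$ on $\rr$ by \eqref{sup}, so the second term of \eqref{rep} is at least $C^{-1}$.

Where $\theta\le1$ we now have
\[
c\theta_t-q_x=\frac{\mu u_x^2-\theta u_x}v\ge-\frac{\theta^2}{4\mu v}\ge-C\theta .
\]
Since $\inf\theta\le1$, the maximum principle gives \eqref{cool}. Apply it with $s=0$ if $t\le T_1$, and with one of the times above if $t>T_1$. This gives $\theta\ge C^{-1}$.\hfill$\Box$

\medskip
From now on, constants may depend on all the quantities listed in Theorem \ref{main}. We need three classical facts. Let $\cy_r=(-r,r)\times(-r^2,0]$, and let $a(x,s)$ be measurable and bounded between two positive constants. The constants below depend on these bounds.

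\begin{itemize}
\item[(P1)] (De Giorgi--Nash; see \cite[Ch.~III, \S10]{lsu}.) There is $\delta\in(0,1)$ such that a bounded weak solution of $z_s=(az_x+f)_x$ in $\cy_1$ satisfies $\osc_{\cy_r}z\le Cr^\delta(\sup|z|+\sup|f|)$ for $r\le1$.
\item[(P2)] (Weak Harnack inequality \cite{tr}.) A continuous weak supersolution $w\ge0$ of $w_s=(aw_x)_x$ in $\cy_5$ satisfies $\iint_{\cy_4\cap\{s<-s_0\}}w\le C(s_0)w(0,0)$ for $0<s_0<1$.
\item[(P3)] (Aronson \cite{ar}.) The fundamental solution of $\partial_s-\partial_xa\partial_x$ satisfies $0\le\Gamma(0,0;x,s)\le C|s|^{-1/2}e^{-x^2/(C|s|)}$ for $s<0$.
\end{itemize}

\begin{lemma}\label{tem}
We have $\theta+|u|\le C$ on $\rr\times[0,T]$. There is $\delta>0$ such that
\begin{equation}\label{hol}
|u(x,t)-u(x',t)|\le C|x-x'|^\delta .
\end{equation}
\end{lemma}

{\it Proof. Step 1: rescaling.} Suppose that $\Lambda=\sup_{\rr\times[0,T]}\theta$ is large. It is attained at a point $(x_1,t_1)$, and $t_1>T_0$ by Lemma \ref{loc}. We use cylinders adapted to the size of the coefficients, as in \cite{db}. Let $\rho$ be the largest $r\le\min\{1,\sqrt{T_0}\}$ such that
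\[
\theta\ge\Lambda/4\qquad\text{for }|x-x_1|<r,\quad-r^2<\Lambda^b(t-t_1)\le0 .
\]
Continuity and \eqref{unit} give $0<\rho\le C/\Lambda$. Take $(x-x_1)/\rho$ and $s=\Lambda^b(t-t_1)/\rho^2$ as new variables, and call the first one $x$ again. Put $w=\theta/\Lambda$ and $z=u/\sqrt\Lambda$. In $\cy_{10}$,
\begin{equation}\label{res}
z_s=(a(z_x-f))_x,\qquad cw_s=(kw_x)_x+az_x(z_x-f),
\end{equation}
where $a=\mu/(\Lambda^bv)$, $k=\ka/(\Lambda^bv)$ and $f=\rho h/\sqrt\Lambda$.

By Lemma \ref{vol}, $0<a,k\le C$, and $a,k\ge C^{-1}$ where $w\ge\frac14$. By $h\le C\Lambda$ and Lemma \ref{kru},
\[
|z|+|f|\le\ve:=C\Lambda^{-1/6}.
\]
Finally, $w\le1=w(0,0)$, and the inequality $w\ge\frac14$ holds on $\cy_1$ but not on all of $\cy_2$.

{\it Step 2: a fixed part of $\cy_4$ is cold.} For $i\ge0$ let $l_i=\frac14+2^{-i-2}$, $\cy^i=\cy_{2+2^{1-i}}$ and $Y_i=|\{w<l_i\}\cap\cy^i|$. Let $\zeta_i$ be a standard cutoff that equals $1$ on $\cy^{i+1}$ and vanishes on the parabolic boundary of $\cy^i$. By \eqref{res}, $cw_s-(kw_x)_x\ge-C$. Testing with $(l_i-w)_+\zeta_i^2$ gives
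\[
\sup_s\int(l_i-w)_+^2\zeta_i^2+\iint_{\{w<l_i\}}kw_x^2\zeta_i^2\le C4^iY_i .
\]
Since $k\ge C^{-1}$ where $w\ge l_{i+1}$, the function $g_i=\zeta_i\min\{(l_i-w)_+,l_i-l_{i+1}\}$ satisfies
\[
\sup_s\int g_i^2+\iint(g_i)_x^2\le C4^iY_i .
\]
The inequality $\iint g^6\le4(\sup_s\int g^2)^2\iint g_x^2$ now yields $Y_{i+1}\le C2^{12i}Y_i^3$. So there is a constant $\nu\in(0,1)$ such that $Y_0\le\nu$ would imply $Y_i\to0$, that is, $w\ge\frac14$ on $\cy_2$. Therefore
\begin{equation}\label{cold}
|\{w<\tfrac12\}\cap\cy_4|>\nu .
\end{equation}

{\it Step 3: the viscous heating is too weak.} By (P1) in $\cy_1$ and $|z|\le\ve$, we have $\osc_{\cy_r}z\le C\ve r^\delta$ for $r\le10$. Let $m=2a(z_x^2+f^2)$. Test the equation for $z$ with $z-z(0,0)$ times the square of a cutoff for $\cy_{2r}$. This uses only $a\le C$, and gives
\begin{equation}\label{mor}
\iint_{\cy_r}m\le Cr\big(\osc_{\cy_{2r}}z\big)^2+C\ve^2r^3\le C\ve^2r^{1+2\delta}\qquad(r\le5).
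\end{equation}
Let $\tilde k=k$ on $\cy_5\cap\{w>\frac12\}$ and $\tilde k=1$ elsewhere. The operator $\mathcal L=c\partial_s-\partial_x\tilde k\partial_x$ is uniformly parabolic, and $\mathcal L(w-\frac12)_+\le m$ weakly in $\cy_5$.

Let $w_1\ge0$ solve $\mathcal Lw_1=m1_{\cy_5}$ on $\rr\times(-25,0]$ with zero initial data. It is continuous, because $u_x$ is continuous for $t>0$ and so $m$ is bounded. Applying (P3) and \eqref{mor} on the sets $\cy_r\setminus\cy_{r/2}$ with $r=5\cdot2^{-i}$, we get
\[
w_1(0,0)\le C\ve^2\sum_{i\ge0}2^{-2\delta i}\le C\ve^2 .
\]
The function $w_2=\frac12-(w-\frac12)_++w_1$ is a nonnegative supersolution in $\cy_5$. By \eqref{cold}, $w_2\ge\frac12$ on a subset of $\cy_4\cap\{s<-\nu/16\}$ of measure at least $\nu/2$. By (P2),
\[
\nu/4\le Cw_2(0,0)=Cw_1(0,0)\le C\Lambda^{-1/3}.
\]
Hence $\Lambda\le C$, and Lemma \ref{kru} gives $|u|\le C$. Equation \eqref{1.2} is now uniformly parabolic with bounded pressure. So \eqref{hol} follows from (P1) for $t\ge T_0$, and from Lemma \ref{loc} for $t\le T_0$.\hfill$\Box$

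\medskip
We turn to the derivatives, and write $\|\cdot\|$ for the norm of $L^2(\rr,dx)$.

\begin{lemma}\label{der}
We have
\[
\sup_{[0,T]}\|(v-1,u,\theta-1)\|_{H^1}+\int_0^T\|(v_x,u_x,\theta_x,u_t,\theta_t,u_{xx},\theta_{xx})\|^2dt\le C .
\]
\end{lemma}

{\it Proof.} By Lemmas \ref{ent}, \ref{vol} and \ref{tem}, $\|(v-1,u,\theta-1)\|\le C$, and $D$ is comparable to $\|(u_x,\theta_x)\|^2$.

We first estimate $\int u_x^4dx$. Let $P_*$ be a constant upper bound for $P$, and put $\psi=(|\sigma|-2P_*)_+\operatorname{sgn}\sigma$. Where $\psi\ne0$, the function $u_x$ has the sign of $\sigma$ and is comparable to it. Hence
\[
|\psi|\le C|u_x|,\qquad\psi^4\le C\psi^3u_x,\qquad u_x^4\le C(u_x^2+\psi^4),\qquad|\psi_x|\le|u_t| .
\]
On an interval $I$ of length $\ell$, integration by parts and \eqref{hol} give
\begin{align*}
\int_I\psi^3u_x\,dx&\le C\ell^\delta\Big(\max_I|\psi|^3+\int_I\psi^2|\psi_x|\,dx\Big)\\
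&\le C\ell^\delta\int_I\psi^2\big(\ell^{-1}|\psi|+|\psi_x|\big)dx .
\end{align*}
We sum over a partition of $\rr$ and use the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{L4}
\int u_x^4\,dx\le C\ell^{2\delta}\|u_t\|^2+C(\ell)\|u_x\|^2 .
\end{equation}

Next, multiply $u_t=(\sigma+1)_x$ by $u_t$, and $c\theta_t=q_x+\sigma u_x$ by $\ka\theta_t$. Note that $(\ka\theta_t)_x=(vq)_t$. For large $C$, the quantity
\[
X=C+\int\Big(\frac{\mu u_x^2}{2v}+(1-P)u_x+\frac{vq^2}2\Big)dx
\]
is comparable to $1+\|(u_x,\theta_x)\|^2$. After the usual regularization we obtain
\begin{align*}
X'+\int(u_t^2+c\ka\theta_t^2)\,dx&=\int\Big(\Big(\frac\mu v\Big)_t\frac{u_x^2}2-P_tu_x-\frac{u_xq^2}2+\ka\theta_t\sigma u_x\Big)dx\\
&\le C\int\big((|\theta_t|+|u_x|)(u_x^2+|u_x|)+q^2|u_x|\big)dx .
\end{align*}
We have $\|q_x\|^2\le C\|\theta_t\|^2+C\int(u_x^4+u_x^2)dx$ and
\[
\int q^2|u_x|\,dx\le C\|q_x\|^{1/2}\|q\|^{3/2}\|u_x\|\le\ve\|q_x\|^2+C(\ve)DX .
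\]
Choosing $\ve$ small, and then $\ell$ small in \eqref{L4}, we reach $X'+C^{-1}\|(u_t,\theta_t)\|^2\le CDX$. By Gronwall's inequality,
\begin{equation}\label{H1}
\sup_{[0,T]}\|(u_x,\theta_x)\|+\int_0^T\big(\|(u_t,\theta_t)\|^2+\|q\|_{H^1}^2\big)dt\le C .
\end{equation}

For $v_x$ we divide by $\mu$ before differentiating, as in \cite{wzg}. From $(\ln v)_t=(\sigma+P)/\mu$ we get
\[
(\ln v)_{xt}+\frac P\mu(\ln v)_x=\frac{u_t}\mu+\frac{\theta_x}{\mu v}(1-\mu'u_x).
\]
By \eqref{H1} and $\|\theta_x\|_{L^\infty}\le C\|q\|_{H^1}$, the right-hand side is bounded in $L^2(\rr\times(0,T))$. Since $P/\mu\ge C^{-1}$, it follows that $\sup\|v_x\|^2+\int_0^T\|v_x\|^2dt\le C$.

Finally, differentiating $u_x=(v\sigma+\theta)/\mu$ and $\theta_x=vq/\ka$ gives
\[
\|u_{xx}\|^2\le C\|(u_t,v_x,\theta_x)\|^2+C\|u_x\|\|u_{xx}\|,\qquad\|\theta_{xx}\|\le C\|q\|_{H^1}.
\]
These inequalities yield the remaining bounds.\hfill$\Box$

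\medskip
The bounds of Lemmas \ref{vol}--\ref{der} do not depend on $T$. By Lemma \ref{loc} the solution is therefore global, and \eqref{t1} and \eqref{t2} hold. The function $\|(v_x,u_x,\theta_x)\|^2$ belongs to $L^1(0,\infty)$, and so does its derivative
\[
2\int(v_xu_{xx}-u_tu_{xx}-\theta_t\theta_{xx})\,dx .
\]
Hence it tends to $0$. The inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$ and interpolation with $L^2$ give \eqref{t3}. This proves Theorem \ref{main}.\hfill$\Box$

\section{Proof of Corollary \ref{cor}}

Given $\theta_c>0$, we can change $\mu$ and $\ka$ on $(0,\theta_c)$ so that they remain smooth and positive and are constant near $0$. The modified laws satisfy \eqref{H}.

(i) Suppose that $\theta\ge\theta_c>0$ on the maximal interval of existence. Then the solution also solves the modified problem and obeys the bounds of Theorem \ref{main}. By Lemma \ref{loc} it is global, and \eqref{t1}--\eqref{t3} follow.

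(ii) Take $\theta_c=1/(2M)$ and $\ve\le1$, and consider the global solution of the modified problem. It suffices to show that $\theta\ge\theta_c$. We have $\mathcal E_0\le C(M)\ve^2$, and the constant in \eqref{cool} depends neither on $\ve$ nor on derivatives of the data. So there is $\delta=\delta(M)>0$ such that
\[
\inf\theta(\cdot,t)\ge\tfrac12\inf\theta(\cdot,s)\qquad\text{for }0\le t-s\le\delta .
\]
For $t\le\delta$ this gives $\theta\ge\theta_c$. For $t>\delta$, choose $s\in(t-\delta,t)$ with $D(s)\le\mathcal E_0/\delta$. By \eqref{unit} and $|(\ln\theta)_y|\le C\omega$,
\[
\ln\theta(\cdot,s)\ge\ln\alpha_1-C(\alpha_2\mathcal E_0/\delta)^{1/2}.
\]
The right-hand side tends to $0$ as $\ve\to0$. For small $\ve$ we thus have $\theta(\cdot,s)\ge\frac12$, and so $\theta(\cdot,t)\ge\frac14\ge\theta_c$.

(iii) Under \eqref{CE}, the functions
\[
\big(v,\ \Theta^{-1/2}u,\ \Theta^{-1}\theta\big)\big(\Theta^{b-1/2}x,\ \Theta^{b-1}t\big)
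\]
solve the same system, with data $(v_0,u_0,\theta_0)(\Theta^{b-1/2}x)$. The pointwise bounds of these data do not depend on $\Theta$. Because $b>\frac12$, their $L^2$ distance to $(1,0,1)$ tends to $0$ as $\Theta\to\infty$. So (ii) applies.\hfill$\Box$

\end{document}
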